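# EXISTENCE AND EQUILIBRATION OF GLOBAL RENORMALIZED SOLUTIONS TO KINETIC MODELS FOR ACTIVE SUSPENSIONS WITHOUT TRANSLATIONAL DIFFUSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Doi–Saintillan–Shelley model for a suspension of swimming rods has global-in-time solutions for large data when the translational diffusion coefficient is zero. The model couples the incompressible Stokes or Navier–Stokes equations on $\mathbb T^d$, $d=2$ or $3$, to a Fokker–Planck equation for the position and orientation of the swimmers. For every square-integrable, divergence-free initial velocity and every initial probability density with finite entropy, we construct a renormalized solution that satisfies a free-energy inequality. There is no defect measure in either equation. Pullers are covered with or without the viscous stress of the rods, and pushers are covered for every positive value of the viscous stress coefficient. For pullers, and for pushers under an explicit condition on the coefficients, each such solution converges in $L^1$ to the uniform isotropic state, however large the data. Finally, a renormalized solution coincides with a positive smooth solution having the same data for as long as the latter exists.

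## 1. Introduction

This paper is concerned with the large-data theory of the kinetic equations for a suspension of self-propelled rigid particles, such as bacteria or algae. The solvent is an incompressible Newtonian fluid occupying the torus $\Omega:=\mathbb R^d/\mathbb Z^d$, $d=2$ or $3$. In nondimensional form, its velocity $u$ and pressure $\pi$ satisfy

$$R\,\big(\partial_tu+(u\cdot\nabla_x)u\big)-\Delta_xu+\nabla_x\pi=\operatorname{div}_x\tau,\qquad \operatorname{div}_xu=0,\qquad\int_\Omega u\,dx=0. \tag{1.1}$$

Here $R\ge0$ is the Reynolds number, and $R=0$ gives Stokes flow.

A swimmer has a position $x\in\Omega$ and an orientation $p$ on the unit sphere $\mathbb S\subset\mathbb R^d$, which we equip with its normalized surface measure $dp$. Let $\psi(t,x,p)$ be the probability density of the swimmers, and let $E$ and $W$ be the symmetric and skew-symmetric parts of $\nabla_xu=(\partial_ju_i)$. The extra stress is

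$$\tau=\alpha\int_{\mathbb S}\psi\;p\otimes p\,dp+\beta\int_{\mathbb S}\psi\,(p\cdot Ep)\;p\otimes p\,dp. \tag{1.2}$$

The first term is the active stress, with $\alpha>0$ for *pullers* and $\alpha<0$ for *pushers*. The second, with $\beta\ge0$, is the viscous stress caused by the inextensibility of the rods. The density solves the Fokker–Planck equation

$$\partial_t\psi+(u+Up)\cdot\nabla_x\psi+\operatorname{div}_p(G\psi)=\nu\Delta_p\psi+\kappa\Delta_x\psi,\qquad G:=(\mathrm{Id}-p\otimes p)(\gamma E+W)p. \tag{1.3}$$

The constant $U>0$ is the swimming speed, and $\gamma\in[-1,1]$ is Jeffery's shape parameter, which is positive for elongated particles. The constants $\nu>0$ and $\kappa\ge0$ are the rotational and translational diffusion coefficients. The model is due to Saintillan & Shelley [19]; for the viscous stress see Ezhilan, Shelley & Saintillan [11].

**Definition 1.1.** The system (1.1)–(1.3) with $\kappa=0$ will be called model (P). We assume throughout that one of the following holds:

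- **(A)** $\beta>0$, with $\alpha$ and $\gamma$ arbitrary;
- **(B)** $\beta=0$ and $\alpha\gamma>0$.

The difficulty of model (P) can be seen from the equation for the number density $\rho:=\int_{\mathbb S}\psi\,dp$,

$$\partial_t\rho+u\cdot\nabla_x\rho+U\operatorname{div}_x\int_{\mathbb S}p\,\psi\,dp=\kappa\Delta_x\rho.$$

If $U=0$, then $\rho$ obeys a maximum principle. If $\kappa>0$, the equation is parabolic and the swimming flux is bounded by $U\rho$, so $L^q$ bounds on $\rho$ propagate. When $U>0$ and $\kappa=0$, neither argument applies. No global bound on $\rho$ in $L^q$, $q>1$, is then known, and the product $\psi\nabla_xu$ in (1.3) may fail to be integrable.

We next review earlier work. For passive rods, that is $U=0$, Constantin [6] and Otto & Tzavaras [18] proved global regularity in Stokes flow with $\beta=0$. Lions & Masmoudi [16] constructed global weak solutions of the passive Doi model coupled to the Navier–Stokes equations, and Masmoudi [17] did so for FENE dumbbells. These results rest on the boundedness of $\rho$.

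For swimmers, Chen & Liu [5] obtained global weak solutions when $\kappa>0$ and $\rho_0\in L^2$. Albritton & Ohm [1] and Coti Zelati, Dietert & Gérard-Varet [7] analysed the stabilizing effect of swimming near the isotropic state. The latter authors proved in [8] that this state is nonlinearly stable when $\kappa=0$, under a linear stability condition and for small, regular perturbations. Recent work on active fluids such as [3, 21] concerns macroscopic $Q$-tensor equations. To our knowledge, global existence for model (P) with large data has not been established for either sign of $\alpha$.

We prove three results: existence for all finite-entropy data (Theorem 6.1), convergence to equilibrium (Theorem 7.1), and weak–strong uniqueness (Theorem 8.1). We are not able to treat pushers with $\beta=0$, or the case $\nu=0$, and we do not obtain a rate of convergence.

Our starting point is the method of Barrett & Süli [2] for dilute polymers. They pair the kinetic energy with the entropy so that the drag term cancels the stress, and they use the resulting bound on the Fisher information to obtain compactness and remove a cut-off. Their compactness in $x$ comes from centre-of-mass diffusion. Here it has to come from swimming. The existence proof has four steps.

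*Step 1.* We solve a regularized problem, with a Galerkin approximation of (1.1) and with $\kappa>0$.

*Step 2.* We combine the energy and entropy identities. For pullers the coupling terms cancel, as in [2]. For pushers they reinforce each other. However, both are multiples of $\int\psi\,(p\cdot Ep)$, which is controlled by the total mass and the dissipation of the viscous stress. No bound on $\rho$ is needed.

*Step 3.* We show that swimming converts the Fisher information in $p$ into strong compactness in $(t,x,p)$. Compactness of this kind goes back to Golse, Lions, Perthame & Sentis [14] and DiPerna & Lions [9]; see also Bouchut [4]. In our case the transport field contains velocities that are merely bounded in $L^2(0,T;H^1)$ and may oscillate in time. We handle them with a bilinear multiplier, in the spirit of the commutator method of Jabin, Lin & Tadmor [15].

*Step 4.* We pass to the limit in the equation for a slowly varying cut-off of $\psi$ at height $L$. By the Fisher information bound, the error is a measure of mass $O(1/\log L)$. A chain rule then shows that the renormalized equation holds exactly. This way of removing a defect measure is due to Fischer [12], for reaction–diffusion systems.

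Section 2 defines the notion of solution, and Sections 3–6 carry out the four steps. Section 7 treats the long-time behaviour and Section 8 weak–strong uniqueness. The chain rule is proved in the Appendix.

## 2. The suspension model (P)

Let $\mathcal O:=\Omega\times\mathbb S$, which has measure one. We write $\|\cdot\|$ for the $L^2$ norm over $\Omega$ or $\mathcal O$. For a divergence-free field $u$, let $a=a(u):=p\cdot E(u)p$. For any constant matrix $A$ we have $\operatorname{div}_p[(\mathrm{Id}-p\otimes p)Ap]=\operatorname{tr}A-d\,p\cdot Ap$. Hence

$$\operatorname{div}_pG=-d\gamma a,\qquad\int_{\mathbb S}a\,dp=0,\qquad|a|\le|\nabla_xu|,\qquad\tau:\nabla_xw=\int_{\mathbb S}\psi\,(\alpha+\beta a(u))\,a(w)\,dp \tag{2.1}$$

for divergence-free $w$. With $\mathcal F(s):=s(\log s-1)+1$, we define

$$H(\psi):=\int_{\mathcal O}\mathcal F(\psi),\qquad I(\psi):=4\|\nabla_p\sqrt\psi\|^2,\qquad X:=\int_{\mathcal O}\psi a,\qquad Y:=\int_{\mathcal O}\psi a^2.$$

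Our assumptions on the data are

$$u_0\in L^2(\Omega)^d,\quad\operatorname{div}_xu_0=0,\quad\int_\Omega u_0=0;\qquad\psi_0\ge0,\quad\int_{\mathcal O}\psi_0=1,\quad H(\psi_0)<\infty. \tag{2.2}$$

If $R=0$, no initial velocity is prescribed and we set $u_0:=0$.

In case (A) every $\mu>0$ is called *admissible*. In case (B) only $\mu=d\gamma/\alpha$ is admissible. In that case the coefficients of $X$ and $Y$ in (2.5) below vanish, and these terms are omitted.

**Definition 2.1.** A pair $(u,\psi)$ is a *renormalized solution* of (P) with data $(u_0,\psi_0)$ if the following hold.

(i) For every $T>0$, the field $u\in L^2(0,T;H^1(\Omega)^d)$ is divergence-free with zero mean, and $Ru\in L^\infty(0,T;L^2(\Omega)^d)$. The function $\psi(t)$ is a probability density for a.e. $t$. Moreover $H(\psi)\in L^\infty(0,T)$, $I(\psi)\in L^1(0,T)$ and, in case (A), $Y\in L^1(0,T)$.

(ii) For all divergence-free $w\in C_c^\infty([0,\infty)\times\Omega)^d$,

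$$\int_0^\infty\!\!\int_\Omega\big[-R\,u\cdot\partial_tw-R\,u\otimes u:\nabla_xw+(\nabla_xu+\tau):\nabla_xw\big]=R\int_\Omega u_0\cdot w(0). \tag{2.3}$$

(iii) For every $\theta\in C^\infty([0,\infty))$ with compactly supported derivative,

$$\begin{aligned}&\partial_t\theta(\psi)+\operatorname{div}_x\big((u+Up)\theta(\psi)\big)+\operatorname{div}_p\big(G\theta(\psi)\big)-\nu\Delta_p\theta(\psi)\\&\qquad=d\gamma a\,\big(\psi\theta'(\psi)-\theta(\psi)\big)-\nu\,\theta''(\psi)|\nabla_p\psi|^2\end{aligned} \tag{2.4}$$

in the sense of distributions on $[0,\infty)\times\mathcal O$, with initial value $\theta(\psi_0)$. Here $|\nabla_p\psi|^2$ means $4\psi|\nabla_p\sqrt\psi|^2$.

(iv) For every admissible $\mu$ and a.e. $t>0$,

$$\begin{aligned}&H(\psi(t))+\frac{\mu R}2\|u(t)\|^2+\int_0^t\big(\nu I(\psi)+\mu\|\nabla_xu\|^2+\mu\beta Y\big)\,ds\\&\qquad\le H(\psi_0)+\frac{\mu R}2\|u_0\|^2+(d\gamma-\mu\alpha)\int_0^tX\,ds.\end{aligned} \tag{2.5}$$

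All terms are well defined. In particular, in case (A) the Cauchy–Schwarz inequality gives $\int_{\mathcal O}\psi|a|\le Y^{1/2}$, so $\tau$ and $X$ are integrable.

## 3. Existence of a solution to a regularized problem

For $n\in\mathbb N$, let $\mathbf V_n$ be the space of divergence-free trigonometric polynomials of degree at most $n$ with zero mean. Set $R_n:=R+1/n$ and $\kappa_n:=1/n$. Let $u_0^n$ be the orthogonal projection of $u_0$ onto $\mathbf V_n$, and let $\psi_0^n:=e^{(\Delta_x+\Delta_p)/n}\psi_0$.

Then $\psi_0^n$ is a smooth, positive probability density and $\psi_0^n\to\psi_0$ in $L^1(\mathcal O)$. Jensen's inequality gives $H(\psi_0^n)\le H(\psi_0)$.

**$(\mathrm P_n)$** Find $u_n\in C^1([0,\infty);\mathbf V_n)$ and $\psi_n\in C^1([0,\infty);C^\infty(\mathcal O))$, with initial values $u_0^n$ and $\psi_0^n$, such that (1.3) holds with $u=u_n$ and $\kappa=\kappa_n$, and

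$$R_n\int_\Omega\big(\partial_tu_n+(u_n\cdot\nabla_x)u_n\big)\cdot w+\int_\Omega\nabla_xu_n:\nabla_xw+\int_{\mathcal O}\psi_n\,(\alpha+\beta a(u_n))\,a(w)=0\quad\forall w\in\mathbf V_n. \tag{3.1}$$

**Lemma 3.1.** *Problem $(\mathrm P_n)$ has a solution, with $\psi_n>0$ and $\int_{\mathcal O}\psi_n(t)=1$.*

*Proof.* Let $v\in C([0,1];\mathbf V_n)$. With $u=v$, equation (1.3) is linear and uniformly parabolic on the compact manifold $\mathcal O$. Its coefficients are smooth in $(x,p)$ and continuous in $t$. It therefore has a unique solution $\psi[v]$, which is positive, has unit mass and depends continuously on $v$.

Let $u$ solve the linear system of ordinary differential equations obtained from (3.1) by replacing $\psi_n$ with $\psi[v]$ and the convective term with $(v\cdot\nabla_x)u$. Choosing $w=u$ gives

$$\frac{R_n}2\frac d{dt}\|u\|^2\le|\alpha|\,\|\nabla_xu\|_{L^\infty}\le C_n\|u\|.$$

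Thus $u$ is bounded independently of $v$. The map $v\mapsto u$ is continuous, and it sends a sufficiently large ball of $C([0,1];\mathbf V_n)$ into itself and into a bounded subset of $C^1([0,1];\mathbf V_n)$. Schauder's theorem provides a fixed point. We repeat the construction on $[1,2]$, $[2,3]$, and so on. $\square$

## 4. Entropy estimates

### 4.1. Bounds independent of $n$

A subscript $n$ on $a$, $G$, $X$ or $Y$ indicates evaluation at $(u_n,\psi_n)$. Let $I_x(\psi):=4\|\nabla_x\sqrt\psi\|^2$.

We multiply (1.3) by $\log\psi_n$, choose $w=u_n$ in (3.1), and use (2.1). This gives

$$\frac d{dt}H(\psi_n)+\nu I(\psi_n)+\kappa_nI_x(\psi_n)=d\gamma X_n,\qquad\frac{R_n}2\frac d{dt}\|u_n\|^2+\|\nabla_xu_n\|^2+\beta Y_n=-\alpha X_n.$$

Hence, for every $\mu>0$,

$$\frac d{dt}\Big[H(\psi_n)+\frac{\mu R_n}2\|u_n\|^2\Big]+\nu I(\psi_n)+\kappa_nI_x(\psi_n)+\mu\|\nabla_xu_n\|^2+\mu\beta Y_n=(d\gamma-\mu\alpha)X_n. \tag{4.1}$$

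In case (B) the right-hand side vanishes for the admissible $\mu$. In case (A) we take $\mu=1$. Since $\psi_n$ has unit mass,

$$|(d\gamma-\alpha)X_n|\le|d\gamma-\alpha|\,Y_n^{1/2}\le\frac\beta2Y_n+\frac{(d\gamma-\alpha)^2}{2\beta}.$$

In both cases we obtain, for every $T>0$,

$$\operatorname*{ess\,sup}_{(0,T)}H(\psi_n)+\int_0^T\big(I(\psi_n)+\kappa_nI_x(\psi_n)+\|\nabla_xu_n\|^2\big)\,dt\le C_T, \tag{4.2}$$

$$\sup_{(0,T)}R_n\|u_n\|^2+\beta\int_0^TY_n\,dt\le C_T. \tag{4.3}$$

Here and below $C_T$ is independent of $n$ and of the parameter $L$ introduced next.

### 4.2. A logarithmic cut-off

Fix a smooth nonincreasing function $\zeta:\mathbb R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For $L\ge e^2$ let

$$T_L(s):=\int_0^s\zeta\Big(\frac{\log r}{\log L}\Big)\,dr.$$

This function is smooth, concave and nondecreasing. It equals $s$ on $[0,L]$, is constant on $[L^2,\infty)$, and satisfies

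$$|s\,T_L''(s)|\le\frac C{\log L}. \tag{4.4}$$

The function $z_n:=T_L(\psi_n)$ solves

$$\begin{aligned}&\partial_tz_n+\operatorname{div}_x\big((u_n+Up)z_n\big)+\operatorname{div}_p(G_nz_n)-\nu\Delta_pz_n-\kappa_n\Delta_xz_n\\&\qquad=d\gamma a_n\big(\psi_nT_L'(\psi_n)-z_n\big)+\sigma_n,\end{aligned} \tag{4.5}$$

where $\sigma_n:=-T_L''(\psi_n)\big(\nu|\nabla_p\psi_n|^2+\kappa_n|\nabla_x\psi_n|^2\big)$.

For $s\ge L$ we have $\mathcal F(s)\ge\frac12s\log L$. Together with (4.2) and (4.4), this yields

$$\|\sigma_n\|_{L^1((0,T)\times\mathcal O)}+\operatorname*{ess\,sup}_{(0,T)}\|\psi_n-z_n\|_{L^1(\mathcal O)}\le\frac{C_T}{\log L}, \tag{4.6}$$

$$\int_0^T\big(\|\nabla_pz_n\|^2+\kappa_n\|\nabla_xz_n\|^2\big)\,dt\le C_TL^2. \tag{4.7}$$

## 5. A compactness theorem

The bounds (4.2) give no control of $\nabla_x\psi_n$ as $\kappa_n\to0$. The following averaging lemma replaces it. It uses no information on the time dependence of the drift. A hat denotes the Fourier coefficient in $x$ at the frequency $\xi\in2\pi\mathbb Z^d$.

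**Lemma 5.1.** *Let $\kappa\ge0$ and $v\in L^1(0,T;W^{1,1}(\Omega)^d)$. Suppose that*

$$\partial_tg+\operatorname{div}_x\big((v+Up)g\big)-\kappa\Delta_xg=r_0+\operatorname{div}_pr_1\qquad\text{in }\mathcal D'((0,T)\times\mathcal O), \tag{5.1}$$

*and that, with norms taken over $(0,T)\times\mathcal O$,*

$$\|g\|_{L^\infty}+\|\nabla_xv\|_{L^1}+\|r_0\|_{L^1}+\|r_1\|_{L^1}+\|\sqrt\kappa\,\nabla_xg\|_{L^2}\le\Lambda.$$

*Let $\varphi\in C^\infty(\mathbb S)$ be real and set $m:=\int_{\mathbb S}g\varphi\,dp$. Then, for all $N\ge1$ and $\eta\in(0,1)$,*

$$\int_0^T\sum_{|\xi|\ge2N}|\widehat m(t,\xi)|^2\,dt\le C\eta^{1/4}+C_\eta\Big(\frac1N+\sqrt\kappa\Big). \tag{5.2}$$

*The constant $C$ depends only on $\Lambda$, $T$, $U$ and $\varphi$, and $C_\eta$ depends in addition on $\eta$.*

*Proof.* Let $\chi\in C^\infty(\mathbb R^d)$ be radial and nondecreasing in $|\xi|$, with $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. For $J\in\mathbb N$ set

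$$\omega(\xi):=\chi(\xi/N)-\chi(\xi/(2^JN))\in[0,1],$$

and define the real, smooth kernel

$$K(y,p,p'):=-i\,\varphi(p)\varphi(p')\sum_{\xi\ne0}\omega(\xi)\,\frac{\xi\cdot(p-p')}{(\xi\cdot(p-p'))^2+\eta^2|\xi|^2}\,e^{i\xi\cdot y}.$$

The fraction is smooth for $\xi\neq0$ and homogeneous of degree $-1$. We split $\omega$ into dyadic pieces and apply the Poisson summation formula. It follows that $K$ is the periodization of

$$\sum_{j=0}^{J-1}M_j^{\,d-1}K_0(M_jy,p,p'),\qquad M_j:=2^jN,$$

where $K_0$ is smooth, of Schwartz class in $y$, and independent of $N$ and $J$. Therefore

$$\sup_{p,p'}\int_\Omega\big(|K|+|\nabla_pK|+|\nabla_{p'}K|+\operatorname{dist}(y,0)\,|\nabla_yK|\big)\,dy\le\frac{C_\eta}N. \tag{5.3}$$

Write $g=g(t,x,p)$ and $g'=g(t,x',p')$, and evaluate $K$ at $(x-x',p,p')$. Consider

$$Q(t):=\iint_{\mathcal O\times\mathcal O}g\,K\,g'.$$

By (5.3), $|Q|\le C_\eta/N$. Since $K$ is smooth, (5.1) shows that $Q\in W^{1,1}(0,T)$ and $dQ/dt=Q_1+Q_2+Q_3+Q_4$, where

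$$Q_1:=U\iint gg'\,(p-p')\cdot\nabla_yK,\qquad Q_2:=\iint gg'\,(v(x)-v(x'))\cdot\nabla_yK,\qquad Q_3:=2\kappa\iint gg'\,\Delta_yK,$$

and $Q_4$ collects the terms containing $r_0$ and $r_1$.

We have $\int_\Omega|v(x)-v(x-y)|\,dx\le\operatorname{dist}(y,0)\,\|\nabla_xv\|_{L^1(\Omega)}$. Hence (5.3) gives

$$\int_0^T(|Q_2|+|Q_4|)\,dt\le\frac{C_\eta}N.$$

The Fourier coefficients of $K$ are bounded by $C_\eta/|\xi|$. By Parseval's identity, $|Q_3|\le C_\eta\kappa\|\nabla_xg\|\,\|g\|$, so that $\int_0^T|Q_3|\,dt\le C_\eta\sqrt\kappa$.

For the main term, Parseval's identity gives

$$Q_1=U\sum_{\xi\neq0}\omega(\xi)\Big[|\widehat m(\xi)|^2-\iint_{\mathbb S\times\mathbb S}e_\xi(p,p')\,\varphi(p)\varphi(p')\,\overline{\widehat g(\xi,p)}\,\widehat g(\xi,p')\,dp\,dp'\Big],$$

where

$$e_\xi(p,p'):=\frac{\eta^2|\xi|^2}{(\xi\cdot(p-p'))^2+\eta^2|\xi|^2}.$$

For fixed $p$, the set $\{p'\in\mathbb S:|\xi\cdot(p-p')|\le\sqrt\eta\,|\xi|\}$ has measure at most $C\eta^{1/4}$. On this set $e_\xi\le1$, and outside it $e_\xi\le\eta$. By Schur's test, the symmetric kernel $e_\xi$ defines an operator on $L^2(\mathbb S)$ of norm at most $C\eta^{1/4}$. Thus

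$$Q_1\ge U\sum_\xi\omega(\xi)|\widehat m(\xi)|^2-C\eta^{1/4}\|g\|^2.$$

We integrate $dQ/dt$ over $(0,T)$, collect these estimates and let $J\to\infty$ to obtain (5.2). $\square$

**Theorem 5.1.** *Let $0\le\kappa_n\to0$. Let $u_n$ be divergence-free with zero mean, and let $\psi_n(t)$ be probability densities. Suppose that (4.2) holds, and that (4.5) holds in $\mathcal D'((0,T)\times\mathcal O)$ for every $L\ge e^2$. Then $(\psi_n)$ is relatively compact in $L^1((0,T)\times\mathcal O)$.*

*Proof.* The hypotheses imply (4.6) and (4.7). Fix $L$. Equation (4.5) has the form (5.1), with

$$g=z_n,\qquad r_0=d\gamma a_n(\psi_nT_L'(\psi_n)-z_n)+\sigma_n,\qquad r_1=\nu\nabla_pz_n-G_nz_n,$$

and $\Lambda$ can be chosen independently of $n$.

Let $m_n:=\int_{\mathbb S}z_n\varphi\,dp$. Choosing first $\eta$, then $N$, and then $n$ large, we can make the right-hand side of (5.2) arbitrarily small. By (4.5), each of the finitely many coefficients $\widehat m_n(\cdot,\xi)$ with $|\xi|<2N$ is bounded in $W^{1,1}(0,T)$, and hence relatively compact in $L^2(0,T)$. Thus $(m_n)$ is relatively compact in $L^2((0,T)\times\Omega)$.

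We apply this with $\varphi$ ranging over the spherical harmonics. By (4.7), the part of $z_n$ of degree greater than $\ell$ has $L^2$ norm at most $C_TL/\ell$. Hence $(z_n)$ is relatively compact in $L^2((0,T)\times\mathcal O)$. By (4.6), $z_n$ approximates $\psi_n$ in $L^1$, uniformly in $n$, as $L\to\infty$. $\square$

## 6. Passage to the limit $n\to\infty$: existence of renormalized solutions

**Theorem 6.1.** *Let $d\in\{2,3\}$, $R\ge0$, $U>0$ and $\nu>0$, and assume (A) or (B). For all data satisfying (2.2), model (P) has a global renormalized solution $(u,\psi)$. Along a subsequence, the solutions of $(\mathrm P_n)$ satisfy, for every $T>0$,*

$$u_n\rightharpoonup u\ \text{ weakly in }L^2(0,T;H^1(\Omega)^d),\qquad\psi_n\to\psi\ \text{ strongly in }L^1((0,T)\times\mathcal O). \tag{6.1}$$

*Proof.* *Step 1. Convergence.* By (4.2), Theorem 5.1 and a diagonal argument, we may assume (6.1). We may also assume that $\psi_n\to\psi$ almost everywhere, and that $\psi_n(t)\to\psi(t)$ in $L^1(\mathcal O)$ for a.e. $t$. Thus $\psi(t)$ is a probability density. Moreover, in $L^2((0,T)\times\mathcal O)$,

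$$\sqrt{\psi_n}\to\sqrt\psi\ \text{ strongly},\qquad\nabla_p\sqrt{\psi_n}\rightharpoonup\nabla_p\sqrt\psi,\quad a_n\rightharpoonup a,\quad G_n\rightharpoonup G\ \text{ weakly}. \tag{6.2}$$

In case (A), the sequence $\sqrt{\psi_n}\,a_n$ is bounded in $L^2$ by (4.3), and it converges weakly in $L^1$ to $\sqrt\psi\,a$ by (6.2). It therefore converges weakly in $L^2$. Multiplying once more by $\sqrt{\psi_n}$, we obtain

$$\sqrt{\psi_n}\,a_n\rightharpoonup\sqrt\psi\,a\ \text{ in }L^2,\qquad\psi_na_n\rightharpoonup\psi a\ \text{ in }L^1. \tag{6.3}$$

In both cases the stresses $\tau_n$ converge weakly in $L^1$ to the stress $\tau$ given by (1.2).

*Step 2. The momentum equation.* Suppose that $R>0$. By (3.1), (4.2) and (4.3), $\partial_tu_n$ is bounded in $L^1(0,T;H^{-3})$. A set that is bounded in $L^2(0,T;H^1)$, with time derivatives bounded in $L^1(0,T;H^{-3})$, is relatively compact in $L^2(0,T;L^2)$; see Simon [20, Corollary 4]. Hence $u_n\to u$ strongly in that space and, along a subsequence, $u_n(t)\to u(t)$ in $L^2(\Omega)$ for a.e. $t$.

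If instead $R=0$, then $R_nu_n$ and $R_nu_n\otimes u_n$ tend to zero in $L^1$.

In either case we can pass to the limit in (3.1), for $w$ in a fixed $\mathbf V_k$ multiplied by a smooth function of time. By density we obtain (2.3).

*Step 3. The equation for the cut-off.* Fix $L$ and let $z:=T_L(\psi)$. The functions $z_n$ and $\psi_nT_L'(\psi_n)$ are uniformly bounded and converge almost everywhere, and hence strongly in $L^2$. By (4.6), a subsequence of $(\sigma_n)$ converges weakly-$*$ to a measure $\sigma_L$ on $[0,T]\times\mathcal O$ of total variation at most $C_T/\log L$.

We pass to the limit in (4.5). Since $\nabla_pz\in L^2$, we may write $\operatorname{div}_p(Gz)=G\cdot\nabla_pz-d\gamma az$. The result is

$$\partial_tz+\operatorname{div}_x\big((u+Up)z\big)-\nu\Delta_pz=h+\sigma_L,\qquad h:=-G\cdot\nabla_pz+d\gamma a\,\psi T_L'(\psi), \tag{6.4}$$

with initial value $T_L(\psi_0)$. Note that $h\in L^1((0,T)\times\mathcal O)$.

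*Step 4. Removal of the defect.* Let $\theta$ be as in Definition 2.1(iii), and take $L$ so large that $\theta'$ is supported in $[0,L/2]$. We have $z=\psi$ where $\psi\le L$, and $z\ge L$ elsewhere. Therefore

$$\theta(z)=\theta(\psi),\qquad\theta''(z)|\nabla_pz|^2=\theta''(\psi)|\nabla_p\psi|^2,$$

$$\theta'(z)h=-\operatorname{div}_p\big(G\theta(\psi)\big)+d\gamma a\,\big(\psi\theta'(\psi)-\theta(\psi)\big).$$

Apply Lemma A.1 to (6.4). It shows that the difference between the two sides of (2.4), tested with $\phi\in C_c^\infty([0,T)\times\mathcal O)$, is at most

$$\frac{C_T}{\log L}\,\|\theta'\|_{L^\infty}\|\phi\|_{L^\infty}$$

in absolute value. This difference does not depend on $L$, so it is zero.

*Step 5. The free-energy inequality.* Integrate (4.1) over $(0,t)$ and discard the term containing $I_x$. On the left-hand side we use Fatou's lemma and weak lower semicontinuity, based on (6.1)–(6.3) and Step 2. On the right-hand side, $H(\psi_0^n)\le H(\psi_0)$ and $R_n\|u_0^n\|^2\to R\|u_0\|^2$. In case (A), (6.3) also gives $\int_0^tX_n\to\int_0^tX$. This proves (2.5) for a.e. $t$. The bounds in Definition 2.1(i) follow from (4.2) and (4.3) in the same way. $\square$

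**Remark 6.1.** Renormalization is needed only to give a meaning to $\psi u$ and $\psi\nabla_xu$. If a renormalized solution has $\rho\in L^2((0,T)\times\Omega)$, choose $\theta=T_L$ in (2.4) and let $L\to\infty$. By (4.4) and dominated convergence, (1.3) then holds in the sense of distributions. $\diamond$

## 7. Decay to the equilibrium solution

The pair $(u,\psi)=(0,1)$ is the uniform isotropic steady state. To include pushers in the analysis, we need to bound $X$ by the two dissipations $Y$ and $I$, with a constant that does not involve $\rho$.

**Lemma 7.1.** *Let $0\le f\in H^1(\mathbb S)$, and let $a=p\cdot Ep$ with $E$ symmetric and trace-free. Then*

$$\Big(\int_{\mathbb S}f^2a\,dp\Big)^2\le12\int_{\mathbb S}f^2a^2\,dp\int_{\mathbb S}|\nabla_pf|^2\,dp.$$

*Consequently $X^2\le3\,Y\,I(\psi)$.*

*Proof.* In this proof $\|\cdot\|$ is the norm of $L^2(\mathbb S)$. The function $a$ is a spherical harmonic of degree two. By the addition theorem, $\|a\|_{L^\infty}\le c\|a\|$, where $c^2$ is the dimension of the space of such harmonics. Thus $c^2=2$ if $d=2$, and $c^2=5$ if $d=3$.

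Let $\bar f:=\int_{\mathbb S}f\,dp$ and $\delta:=\|f-\bar f\|$. Since $a$ has zero mean,

$$\int_{\mathbb S}f^2a=\int_{\mathbb S}fa\,(f-\bar f)+\bar f\int_{\mathbb S}a\,(f-\bar f).$$

If $2c\delta\le\bar f$, then

$$\bar f\|a\|\le\|fa\|+\delta\|a\|_{L^\infty}\le\|fa\|+\tfrac12\bar f\|a\|.$$

Hence $\bar f\|a\|\le2\|fa\|$, and $|\int f^2a|\le3\delta\|fa\|$.

If $2c\delta>\bar f$, then $\|f\|^2=\bar f^2+\delta^2\le(1+4c^2)\delta^2$, and $|\int f^2a|\le\|f\|\,\|fa\|$.

As $1+4c^2\ge9$, in both cases $(\int f^2a)^2\le(1+4c^2)\,\delta^2\|fa\|^2$. Poincaré's inequality on the sphere gives $\delta^2\le\|\nabla_pf\|^2/(d-1)$. The constant $(1+4c^2)/(d-1)$ equals $9$ or $21/2$, which proves the first assertion. For the second, take $f=\sqrt\psi$, integrate over $\Omega$ and use the Cauchy–Schwarz inequality. $\square$

**Theorem 7.1.** *In addition to the hypotheses of Theorem 6.1, assume that*

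$$\nu\beta+3d\,\alpha\gamma>0. \tag{7.1}$$

*Then every renormalized solution of (P) satisfies*

$$\operatorname*{ess\,sup}_{t>0}\big(H(\psi)+R\|u\|^2\big)+\int_0^\infty\big(I(\psi)+\|\nabla_xu\|^2\big)\,dt\le C\big(H(\psi_0)+R\|u_0\|^2\big), \tag{7.2}$$

*where $C$ depends only on $d,\alpha,\beta,\gamma$ and $\nu$. Moreover,*

$$\lim_{t\to\infty}\ \operatorname*{ess\,sup}_{s>t}\|\psi(s)-1\|_{L^1(\mathcal O)}=0.$$

*Proof.* In case (B), (7.2) follows at once from (2.5). In case (A), observe that

$$\inf_{\mu>0}\frac{3(d\gamma-\mu\alpha)^2}\mu=6d\,(|\alpha\gamma|-\alpha\gamma)<4\nu\beta,$$

by (7.1) and $\beta>0$. Choose $\mu$ with $3(d\gamma-\mu\alpha)^2<4\mu\nu\beta$. By Lemma 7.1 there is an $\varepsilon>0$ such that

$$|(d\gamma-\mu\alpha)X|\le(1-\varepsilon)\big(\nu I(\psi)+\mu\beta Y\big).$$

Inserting this into (2.5) gives (7.2).

Next, let $t_n\to\infty$ and consider the translates $(u,\psi)(t_n+\cdot)$ on $(0,1)$. By (7.2) and (2.4), they satisfy the hypotheses of Theorem 5.1 with $\kappa_n=0$. A subsequence of the translates of $\psi$ therefore converges in $L^1((0,1)\times\mathcal O)$ to some $\psi_\infty$.

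By (7.2), $\int_{t_n}^{t_n+1}(I(\psi)+\|\nabla_xu\|^2)\,dt\to0$. Hence $\psi_\infty$ is independent of $p$. Passing to the limit in (2.4) gives

$$\partial_tT_L(\psi_\infty)+Up\cdot\nabla_xT_L(\psi_\infty)=0\qquad\text{for every }L.$$

We integrate this equation over $\mathbb S$ against $1$ and against $p$, and find that $T_L(\psi_\infty)$ is constant. Since $\psi_\infty$ has unit mass, $\psi_\infty=1$. As $(t_n)$ was arbitrary,

$$\int_t^{t+1}\|\psi(s)-1\|_{L^1(\mathcal O)}\,ds\to0\qquad\text{as }t\to\infty. \tag{7.3}$$

Finally, choose a smooth $\theta\ge0$ that equals $(s-1)^2$ on $[0,2]$ and is constant on $[3,\infty)$. By (2.4), the function $\Theta:=\int_{\mathcal O}\theta(\psi)$ agrees almost everywhere with a locally absolutely continuous function, and

$$|\Theta'|\le C\big(\|\nabla_xu\|+I(\psi)\big).$$

Since $\theta(s)\le C|s-1|$, it follows from (7.2) and (7.3) that

$$\operatorname*{ess\,sup}_{(t,t+1)}\Theta\le\int_t^{t+1}(\Theta+|\Theta'|)\,ds\to0.$$

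The proof is completed by noting that $\|\psi-1\|_{L^1}=2\int_{\mathcal O}(1-\psi)_+\le2\Theta^{1/2}$. $\square$

**Remark 7.1.** Condition (7.1) always holds for elongated pullers. For elongated pushers it reads $\nu>3d\gamma|\alpha|/\beta$. With our normalization of $\psi$, both $\alpha$ and $\beta$ are proportional to the mean concentration of swimmers. The threshold is therefore independent of the concentration, as well as of $U$, $R$ and the initial data. $\diamond$

## 8. Weak–strong uniqueness

We compare two solutions through the Hellinger distance of their densities. In case (B) we also truncate the entropy above the range of the smooth solution, a device used by Fischer [13] for reaction–diffusion systems.

**Theorem 8.1.** *Assume (A) or (B). Let $(\tilde u,\tilde\psi)$ be a smooth solution of (P) on $[0,T]$ with $\tilde\psi>0$. Then every renormalized solution $(u,\psi)$ with the same data equals $(\tilde u,\tilde\psi)$ almost everywhere on $(0,T)$.*

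*Proof.* Set $w:=u-\tilde u$, $f:=\sqrt\psi$, $\tilde f:=\sqrt{\tilde\psi}$ and $\tilde a:=a(\tilde u)$. Constants may depend on the smooth solution.

*Step 1. The densities.* Let $\delta>0$ and $\theta(s):=\sqrt{T_L(s)+\delta}$. By concavity, $sT_L'(s)\le T_L(s)$. Hence, uniformly in $L$,

$$|\theta|+|s\theta'|\le C\sqrt{s+\delta},\qquad|s\theta''|\le C_\delta.$$

We may therefore let $L\to\infty$ in (2.4) by dominated convergence. For $f_\delta:=\sqrt{\psi+\delta}$ this gives

$$\partial_tf_\delta+\operatorname{div}_x\big((u+Up)f_\delta\big)+\operatorname{div}_p(Gf_\delta)+\frac{d\gamma}2af_\delta=\nu\Delta_pf_\delta+\nu\frac{|\nabla_pf_\delta|^2}{f_\delta}-\frac{d\gamma}2\frac{\delta a}{f_\delta}.$$

The function $\tilde f$ satisfies the same equation with $\tilde u$ in place of $u$ and with $\delta=0$. Testing the equation for $f_\delta$ with $\tilde f$, we obtain

$$\frac d{dt}\int_{\mathcal O}f_\delta\tilde f=\int_{\mathcal O}f_\delta\,\mathcal A+\nu\int_{\mathcal O}f_\delta\tilde f\,\Big|\nabla_p\log\frac{f_\delta}{\tilde f}\Big|^2+O\big(\sqrt\delta\,\|\nabla_xu\|\big),$$

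where

$$\mathcal A:=w\cdot\nabla_x\tilde f+G(w)\cdot\nabla_p\tilde f-\frac{d\gamma}2a(w)\tilde f.$$

By (2.1), $\int_{\mathcal O}\tilde f\mathcal A=0$. By Poincaré's inequality, $\|\mathcal A\|\le C\|\nabla_xw\|$. We integrate in time, drop the nonnegative term and let $\delta\to0$. Since $\|f-\tilde f\|^2=2-2\int_{\mathcal O}f\tilde f$, for a.e. $t$ we have

$$\|f(t)-\tilde f(t)\|^2\le C\int_0^t\|\nabla_xw\|\,\|f-\tilde f\|\,ds. \tag{8.1}$$

*Step 2. An energy inequality.* We claim that, for a.e. $t$,

$$\frac R2\|u(t)\|^2+\int_0^t\big(\|\nabla_xu\|^2+\Pi\big)\,ds\le\frac R2\|u_0\|^2, \tag{8.2}$$

with $\Pi$ defined as follows.

In case (A), $\Pi:=\alpha X+\beta Y$. Then (8.2) follows on dividing (2.5) by $\mu$ and letting $\mu\to\infty$.

In case (B), fix $M>2\max\tilde\psi$. Choose a smooth function $b$ with $0\le b'\le1$ that equals $s$ on $[0,M]$ and is constant on $[2M,\infty)$. Set $\Pi:=\alpha\int_{\mathcal O}b(\psi)\,a$.

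Define $\Phi$ by $\Phi=\mathcal F$ on $[0,M]$ and $s\Phi''(s)=b'(s)$. Then $\Phi\le\mathcal F$ and $s\Phi'-\Phi=b-1$, and $\Phi'$ equals a constant $c_\infty$ on $[2M,\infty)$. Apply (2.4) with $\theta(s)=\Phi(s+\delta)-c_\infty s$ and integrate over $\mathcal O$. We use conservation of mass and the bound $\Phi''(s+\delta)\le1/s$, and let $\delta\to0$. Since $\Phi(\psi_0)=\mathcal F(\psi_0)$, this yields

$$H(\psi(t))\ge\int_{\mathcal O}\Phi(\psi(t))\ge H(\psi_0)+d\gamma\int_0^t\!\!\int_{\mathcal O}b(\psi)\,a-\nu\int_0^tI(\psi)\,ds.$$

Substituting this into (2.5) and dividing by $\mu=d\gamma/\alpha$ proves (8.2).

*Step 3. The velocities.* We test (2.3) with $\tilde u$, and the equation for $\tilde u$ with $u$ and with $\tilde u$. Combining the results with (8.2) gives

$$\frac R2\|w(t)\|^2+\int_0^t\big(\|\nabla_xw\|^2+\mathcal B\big)\,ds\le CR\int_0^t\|w\|^2\,ds, \tag{8.3}$$

where

$$\mathcal B:=\Pi-\int_{\mathcal O}\psi(\alpha+\beta a)\,\tilde a-\int_{\mathcal O}\tilde\psi(\alpha+\beta\tilde a)\,a(w).$$

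In case (A),

$$\mathcal B=\beta\int_{\mathcal O}\psi\,a(w)^2+\int_{\mathcal O}(\alpha+\beta\tilde a)(f-\tilde f)(f+\tilde f)\,a(w).$$

By Young's inequality, the part of the second integral containing $f\,a(w)$ is absorbed by the first integral, up to $C\|f-\tilde f\|^2$.

In case (B),

$$\mathcal B=\alpha\int_{\mathcal O}\big(b(\psi)-\tilde\psi\big)\,a(w)-\alpha\int_{\mathcal O}\big(\psi-b(\psi)\big)\,\tilde a.$$

Here $|b(\psi)-\tilde\psi|\le C|f-\tilde f|$, because $s\mapsto b(s^2)$ is Lipschitz and $b(\tilde\psi)=\tilde\psi$. Also $0\le\psi-b(\psi)\le\psi\mathbf 1_{\{\psi>M\}}\le C(f-\tilde f)^2$.

In both cases, therefore,

$$\mathcal B\ge-\tfrac12\|\nabla_xw\|^2-C\|f-\tilde f\|^2.$$

Adding (8.1) and (8.3) and using Young's inequality, we arrive at

$$\frac R2\|w(t)\|^2+\|f(t)-\tilde f(t)\|^2+\frac14\int_0^t\|\nabla_xw\|^2\,ds\le C\int_0^t\big(R\|w\|^2+\|f-\tilde f\|^2\big)\,ds.$$

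Gronwall's lemma gives $f=\tilde f$ and $\nabla_xw=0$. Since $w$ has zero mean, $w=0$. $\square$

## References

[1] D. Albritton and L. Ohm, *On the stabilizing effect of swimming in an active suspension*, SIAM J. Math. Anal. 55 (2023).

[2] J. W. Barrett and E. Süli, *Existence and equilibration of global weak solutions to Hookean-type bead-spring chain models for dilute polymers*, arXiv:1008.3052 (2010).

[3] K. Bhandari, A. Majumdar and Š. Nečasová, *Dissipative solutions to a Beris–Edwards type model for compressible active nematic liquid crystals*, arXiv:2601.02051 (2026).

[4] F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002).

[5] X. Chen and J.-G. Liu, *Global weak entropy solution to Doi–Saintillan–Shelley model for active and passive rod-like and ellipsoidal particle suspensions*, J. Differential Equations 254 (2013).

[6] P. Constantin, *Nonlinear Fokker–Planck Navier–Stokes systems*, Commun. Math. Sci. 3 (2005).

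[7] M. Coti Zelati, H. Dietert and D. Gérard-Varet, *Orientation mixing in active suspensions*, Ann. PDE 9 (2023).

[8] M. Coti Zelati, H. Dietert and D. Gérard-Varet, *Nonlinear stability for active suspensions*, arXiv preprint (2024).

[9] R. J. DiPerna and P.-L. Lions, *On the Fokker–Planck–Boltzmann equation*, Comm. Math. Phys. 120 (1988).

[10] R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[11] B. Ezhilan, M. J. Shelley and D. Saintillan, *Instabilities and nonlinear dynamics of concentrated active suspensions*, Phys. Fluids 25 (2013).

[12] J. Fischer, *Global existence of renormalized solutions to entropy-dissipating reaction–diffusion systems*, Arch. Ration. Mech. Anal. 218 (2015).

[13] J. Fischer, *Weak–strong uniqueness of solutions to entropy-dissipating reaction–diffusion equations*, Nonlinear Anal. 159 (2017).

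[14] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).

[15] P.-E. Jabin, H.-Y. Lin and E. Tadmor, *Commutator method for averaging lemmas*, Anal. PDE 15 (2022).

[16] P.-L. Lions and N. Masmoudi, *Global existence of weak solutions to some micro-macro models*, C. R. Math. Acad. Sci. Paris 345 (2007).

[17] N. Masmoudi, *Global existence of weak solutions to the FENE dumbbell model of polymeric flows*, Invent. Math. 191 (2013).

[18] F. Otto and A. E. Tzavaras, *Continuity of velocity gradients in suspensions of rod-like molecules*, Comm. Math. Phys. 277 (2008).

[19] D. Saintillan and M. J. Shelley, *Instabilities, pattern formation, and mixing in active suspensions*, Phys. Fluids 20 (2008).

[20] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).

[21] F. Yang and X. Yang, *Global well-posedness and decay rates for the three dimensional incompressible active liquid crystals*, arXiv:2605.04625 (2026).

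## Appendix A. A chain rule with a measure on the right-hand side

Let $u\in L^2(0,T;H^1(\Omega)^d)$ be divergence-free. For bounded functions $z$ and $z_0$, and for $\phi\in C_c^\infty([0,T)\times\mathcal O)$, set

$$\langle\mathcal L[z,z_0],\phi\rangle:=-\int_0^T\!\!\int_{\mathcal O}z\,\big(\partial_t\phi+(u+Up)\cdot\nabla_x\phi+\nu\Delta_p\phi\big)-\int_{\mathcal O}z_0\,\phi(0).$$

**Lemma A.1.** *Let $z$ and $z_0$ be bounded and nonnegative, with $\nabla_pz\in L^2((0,T)\times\mathcal O)$. Suppose that $\mathcal L[z,z_0]=h+\sigma$, where $h\in L^1((0,T)\times\mathcal O)$ and $\sigma$ is a finite measure on $[0,T)\times\mathcal O$ with total variation $\|\sigma\|_{\mathcal M}$. Then, for every $\theta\in C^\infty([0,\infty))$ with bounded derivative,*

$$\Big|\langle\mathcal L[\theta(z),\theta(z_0)],\phi\rangle-\int_0^T\!\!\int_{\mathcal O}\big(\theta'(z)h-\nu\theta''(z)|\nabla_pz|^2\big)\phi\Big|\le\|\theta'\|_{L^\infty}\|\sigma\|_{\mathcal M}\|\phi\|_{L^\infty}.$$

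*Proof.* Let $\varrho_\varepsilon$ be a standard mollifier in $x$. Define $Jz:=e^{\delta\Delta_p}(\varrho_\varepsilon*z)$ and $y:=Jz$. For each $(x,p)$, the function $t\mapsto y(t,x,p)$, extended by $Jz_0(x,p)$ to $t<0$, has bounded variation. On $[0,T)$ it satisfies

$$\partial_ty=\big[-(u+Up)\cdot\nabla_xy+\nu\Delta_py+Jh+c_{\varepsilon,\delta}\big]+J\sigma,$$

where

$$c_{\varepsilon,\delta}:=(u+Up)\cdot\nabla_xJz-J\operatorname{div}_x\big((u+Up)z\big).$$

The expression in square brackets is integrable. By the chain rule for functions of bounded variation of one variable, $\partial_t\theta(y)$ equals $\theta'(y)$ times this expression, plus a measure dominated by $\|\theta'\|_{L^\infty}|J\sigma|$. We also have $\|J\sigma\|_{\mathcal M}\le\|\sigma\|_{\mathcal M}$ and

$$\theta'(y)\Delta_py=\Delta_p\theta(y)-\theta''(y)|\nabla_py|^2.$$

The asserted inequality therefore holds with $z$, $z_0$ and $h$ replaced by $y$, $Jz_0$ and $Jh+c_{\varepsilon,\delta}$.

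We let $\delta\to0$ first and then $\varepsilon\to0$. Since $p\cdot\nabla_x$ commutes with convolution in $x$, the first limit gives

$$c_{\varepsilon,\delta}\to c_\varepsilon:=u\cdot\nabla_x(\varrho_\varepsilon*z)-\varrho_\varepsilon*\operatorname{div}_x(uz)\qquad\text{in }L^1.$$

The commutator lemma of DiPerna & Lions [10, Lemma II.1] states that $c_\varepsilon\to0$ in $L^1((0,T)\times\Omega)$ whenever $u\in L^1(0,T;W^{1,1})$ is divergence-free and $z$ is bounded. We apply it for a.e. $p$, and integrate over $\mathbb S$ using the bound $\|c_\varepsilon\|_{L^1((0,T)\times\Omega)}\le C\|\nabla_xu\|_{L^1}\|z\|_{L^\infty}$.

In the same iterated limit, $y\to z$ and $Jz_0\to z_0$ boundedly and in $L^2$, $\nabla_py\to\nabla_pz$ strongly in $L^2$, and $Jh\to h$ in $L^1$. Every term therefore converges, and the lemma follows. $\square$
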